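# The theta diffeomorphism, knotted barbells and Montesinos twins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosanović and Gay showed that Watanabe's theta diffeomorphism $\theta$ generates the mapping classes of $S^4$ obtained by surgery on loops of circles dual to an unknotted sphere. We extend this to knotted spheres in all simply connected 4-manifolds: the null-homotopic loops produce exactly $1$ and $\theta$. We prove that $\theta$ is isotopic to the identity in every closed simply connected 4-manifold with $b_2>0$. In $S^4$, we show that large classes of knotted barbell diffeomorphisms and twin twists equal $1$ or $\theta$. Finally, all barbell diffeomorphisms and twin twists together generate a proper subgroup of the mapping class group of $S^4$.

## 1. Introduction

Ambient manifolds are smooth, compact, connected and oriented. Embedded 2-spheres have trivial normal bundle. Write $\mathrm{Mod}(M)$ for the group of isotopy classes of orientation-preserving diffeomorphisms fixing $\partial M$. The group $\mathrm{Mod}(S^4)\cong\mathrm{Mod}(D^4)$ is abelian and contains Watanabe's class $\theta=\mathrm{wat}(\Theta)$. Implanting $\theta$ in a ball gives a central element $\theta_M\in\mathrm{Mod}(M)$.

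For a sphere $S\subset M$, let $M_S=(M\setminus\nu S)\cup(S^1\times D^3)$, and let $c$ be the new core circle. A loop of framed circles based at $c$ extends to an ambient isotopy of $M_S$. Restrict its final map to $M\setminus\nu S$ and extend by the identity. This defines *parameterised surgery*
$$\Phi_S:\pi_1\mathrm{Emb}(S^1\times D^3,M_S)\longrightarrow\mathrm{Mod}(M).$$
Its image contains every barbell diffeomorphism with cuff $S$. In $S^4$ it also contains the twist along every Montesinos twin containing $S$. For the unknot $U\subset S^4$, the map $\Phi_U$ is Gay's homomorphism $\mathcal H$, whose image is the $(1,2)$-subgroup [G1].

### Previous results

* Gay and Hartman [GH] proved that $\operatorname{im}\Phi_U$ has order at most two and contains the twists along twins with an unknotted sphere.
* Kosanović [K, Corollary C] and Gay [G2, Theorem 1] proved that $\operatorname{im}\Phi_U=\{1,\theta\}$. This covers barbells with an unknotted cuff. Kosanović points out that it is unclear whether other barbells lie in this subgroup.
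* Gabai and Hartman [GaH] identified $\theta$ with the diffeomorphism whose nontriviality is announced in [GGH]. Their construction includes an isotopy from $\theta$ to the identity in $S^2\times S^2$.
* Kang, Park and Taniguchi [KPT] proved that the Lin–Mukherjee invariant $\mathfrak{LM}:\mathrm{Mod}(S^4)\to\mathbb Z/2$ is a surjective homomorphism, and that it vanishes on $\operatorname{im}\Phi_U$.

### New results

**Theorem A.** *Let $M$ be simply connected.*

1. *For every sphere $S\subset M$, the map $\Phi_S$ sends the loops that are null-homotopic in $\mathrm{Map}(S^1,M_S)$ onto $\{1,\theta_M\}$.*
2. *Modulo $\theta_M$, a barbell diffeomorphism is independent of its bar and is unchanged by a homotopy of either cuff in the complement of the other.*

For $U\subset S^4$ every loop is null-homotopic up to rotating $c$. So the theorem of [K] and [G2], which we use as an input, is the case $(M,S)=(S^4,U)$.

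**Theorem B.** *If $M$ is simply connected and its intersection form is nonzero modulo 2, then $\theta_M=1$.*

Thus $\theta$ is trivial in $\mathbb{CP}^2$, in $K3$, and in every closed simply connected 4-manifold that is not a homotopy sphere. In these manifolds Theorem A holds with no error term.

For a 2-knot $S\subset S^4$ with group $\pi$, put $C(S)=\operatorname{coker}\big(H_3(S^4_S)\to H_3(\pi)\big)$.

**Theorem C.**

1. *A barbell diffeomorphism of $S^4$ equals $1$ or $\theta$ if its cuffs form a split link or a ribbon link, or if one cuff $S$ has $C(S)=0$. The last condition holds if $H_3(\pi)=0$, or if $S$ is fibred with irreducible closed fibre.*
2. *If $S$ is a connected sum of twist-spun knots and Cappell–Shaneson knots, then $\operatorname{im}\Phi_S=\{1,\theta\}$. So every barbell diffeomorphism or twin twist involving $S$ equals $1$ or $\theta$, whatever the other sphere is.*

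**Theorem D.** *Let $S\subset S^4$ be any 2-knot and let $f\in\operatorname{im}\Phi_S$.*

1. *The class $f$ becomes trivial after connected sum with one $S^2\times S^2$.*
2. *We have $\mathfrak{LM}(f)=0$.*

*Hence, by [KPT], barbell diffeomorphisms and twin twists of arbitrary knot types do not generate $\mathrm{Mod}(S^4)$.*

I do not decide whether $\theta\neq1$ in $S^4$, or whether $\operatorname{im}\Phi_S=\{1,\theta\}$ for every 2-knot. Nothing below depends on the announcement in [GGH].

## 2. Tools

**Framings.** Define $\Phi_L$ in the same way for a link $L$ of spheres. A full rotation of either factor of $S^1\times D^3$ has trivial image under $\Phi_L$, because the rotation extends over $D^2\times S^2$. Rotation of $D^3$ generates $\pi_1\mathrm{Map}(S^1,SO(3))$, so $\Phi_L$ depends only on the underlying unframed loop. If $M=S^4$, then $M_L$ is spin and every loop can be framed.

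**Spins and barbells.** Let $X=M_S$, let $t=[c]\in\pi_1X$, and let $Z(t)$ be the centraliser of $t$. Evaluation at the base point gives an exact sequence
$$\pi_2(X)/(t-1)\longrightarrow\pi_1(\mathrm{Map}(S^1,X),c)\longrightarrow Z(t)\longrightarrow1.\tag{1}$$
The first map sends a sphere with a whisker to its *spin*: push a short arc of $c$ along the whisker, sweep it once over the sphere, and retract it.

A *barbell* $(S_1,S_2,\gamma)$ consists of two disjoint oriented spheres, the cuffs, and an arc joining them, the bar. Its diffeomorphism $\beta(S_1,S_2,\gamma)$ is $\Phi_{S_1}$ of the spin about $S_2$ along $\gamma$. We use the following facts from [BG, §5].

* The class $\beta$ depends only on the isotopy class of the barbell.
* Exchanging the cuffs, or reversing one of them, changes $\beta$ at most by inversion.
* If a cuff bounds a 3-ball whose interior misses the barbell, then $\beta=1$.

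**Graspers.** Suppose a 4-ball in $M_L$ meets the core circles in two standard parallel arcs. Spinning one arc about a meridian sphere of the other is called a *grasper*. Its image under $\Phi_L$ is a barbell diffeomorphism whose cuffs are parallel copies of components of $L$.

For maps of circles into a 4-manifold, double points occur in codimension two and failures of immersion in codimension three. Hence every loop of maps is homotopic to a loop of embeddings. Moreover, a loop of embeddings that is null-homotopic through maps is a product of graspers, one for each double point of a generic null-homotopy.

For one circle, let $N_S$ be the kernel of $\pi_1\mathrm{Emb}(S^1,X)\to\pi_1\mathrm{Map}(S^1,X)$. Dax's theory, in the form given in [K, §2], says that graspers define a surjective homomorphism
$$\mathfrak r:\mathbb Z[\pi_1X]\to N_S$$
with $\mathfrak r(1)$ trivial. If a null-homotopy of a loop fixes the base point of the circle, and its double points have signs $\epsilon_i$ and group elements $h_i$, then the loop equals $\mathfrak r(\sum\epsilon_ih_i)$.

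**The unknotted case.** By [GH], [G2] and [K, Corollary C], for $U\subset S^4$,
$$\operatorname{im}\Phi_U=\{1,\theta\},\qquad\theta^2=1,\qquad\theta=\Phi_U(\mathfrak r(t)).\tag{2}$$

The next lemma is the move called "splitting spinning spheres" in [G2].

**Lemma 1.** *Let $(S_1,S_2,\gamma)$ be a barbell and $S_3$ a sphere disjoint from it. Form $S_2\#S_3$ by tubing along an arc $\lambda$ whose interior misses all of these. Then*
$$\beta(S_1,S_2\#S_3,\gamma)=\beta(S_1,S_2,\gamma)\,\beta(S_1,S_3,\gamma'),$$
*where $\gamma'$ follows $\gamma$, skirts $S_2$, and then follows $\lambda$.*

*Proof.* A regular neighbourhood of the configuration is $(D^3\setminus\text{three balls})\times I$. Surgery on $S_1$ fills the first hole. This gives $Q\times I\subset M_{S_1}$, where $Q=D^3\setminus\text{two balls}$, meeting $c$ in $\{p\}\times I$.

Taking graphs defines a homomorphism $\pi_2(Q,p)\to\pi_1\mathrm{Emb}(I,Q\times I)$. It sends the three boundary spheres of $Q$ to the three spins in question. The outer sphere is the sum of the inner two. ∎

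A *Montesinos twin* is a pair of spheres $R,S\subset S^4$ meeting transversely in two points. Its regular neighbourhood has boundary $T^3$. The *twin twist* is the Dehn twist in a collar of this $T^3$ along a certain circle subgroup. The following observation comes from [G1]; see also [K].

**Lemma 2.** *The twin twist lies in $\operatorname{im}\Phi_S$ and in $\operatorname{im}\Phi_R$.*

*Proof.* The annulus $R\setminus\nu S$ closes up in $S^4_S$ to a torus $T\supset c$. Surgery on $c$ turns $T\times D^2$ into the neighbourhood of the twin. The given circle subgroup of $T^3$ acts on $T\times D^2$ and moves $c$ through a loop. Damping this action in an outer collar gives an ambient isotopy that ends at the twin twist. The roles of $R$ and $S$ are symmetric. ∎

## 3. Proof of Theorem A

Let $M$ be simply connected, and write $\equiv$ for equality modulo $\{1,\theta_M\}$.

Let $U\subset M$ be unknotted, meaning that it bounds a 3-ball. Then $M_U=M\#(S^1\times S^3)$. Each $\mathfrak r(t^k)$ can be realised in the punctured $S^1\times S^3$, which surgers back to a ball. So (2) gives
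$$\Phi_U(N_U)=\{1,\theta_M\},\qquad\Phi_U(\mathfrak r(t))=\theta_M.\tag{3}$$

**Lemma 3.** *If one cuff of a barbell is unknotted, then $\beta\equiv1$.*

*Proof.* Let the barbell be $(U,S,\gamma)$. Choose $S^*$ isotopic to $S$ in $M$ and disjoint from a 3-ball bounded by $U$. Choose a bar $\gamma^*$ missing the interior of that ball, so that $\beta(U,S^*,\gamma^*)=1$.

Since $\pi_1M_U=\mathbb Z$, we have $\pi_2(M_U)/(t-1)\cong H_2(M_U)\cong H_2(M)$. By (1), the spins about $S$ and $S^*$ differ by an element of $N_U$. Now apply (3). ∎

**Lemma 4.** *For any two bars $\gamma_0,\gamma_1$ joining the same cuffs, $\beta(S_1,S_2,\gamma_0)\equiv\beta(S_1,S_2,\gamma_1)$.*

*Proof.* Isotope the bars to agree near their ends. They are then homotopic in $M$. A generic homotopy consists of isotopies and finitely many passages of the bar through a cuff. By symmetry it suffices to treat one passage through $S_2$.

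Near the passage there is a 3-dimensional slice in which $S_2$ is a plane and $\gamma_0$ is a point. Instead of moving the point across the plane, move the plane across the point. The new surface is $S_2\#m$, where $m$ is a small meridian sphere of $\gamma_0$. Thus $(S_1,S_2,\gamma_1)$ is isotopic to $(S_1,S_2\#m,\gamma_0)$. By Lemma 1,
$$\beta(S_1,S_2,\gamma_1)=\beta(S_1,S_2,\gamma_0)\,\beta(S_1,m,\gamma').$$
The sphere $m$ is unknotted, so Lemma 3 applies to the last factor. ∎

*Proof of Theorem A.* The classes $\Phi_S(\mathfrak r(h))$, for $h\in\pi_1M_S$, are barbell diffeomorphisms on the same two parallel copies of $S$, with different bars. Since $\mathfrak r(1)$ is trivial, Lemma 4 shows that
$$\beta\equiv1\quad\text{whenever the cuffs are parallel copies of one sphere.}\tag{4}$$
Hence $\Phi_S(N_S)\subset\{1,\theta_M\}$.

For the reverse inclusion, use (3) to write $\theta_M=\beta(U_1,U_2,\gamma)$. Here the barbell lies in a ball $B$ disjoint from $S$, and its cuffs bound disjoint 3-balls. Tube $U_2$ to $S$ along an arc that misses the interiors of these 3-balls and leaves $B$ once. The result $S'$ is isotopic to $S$, and Lemma 1 gives
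$$\beta(U_1,S',\gamma)=\theta_M\,\beta(U_1,S,\gamma').$$
The group $\pi_1(B\setminus U_1)$ is generated by a meridian. By rotating the end of $\gamma'$ around $U_1$, we can therefore isotope $\gamma'$ off the interior of the ball bounded by $U_1$. So the last factor is trivial. Since $U_1$ is null-homotopic in $M\setminus S'$, we obtain $\theta_M\in\Phi_{S'}(N_{S'})=\Phi_S(N_S)$. This proves part 1.

Independence of the bar is Lemma 4. If $S_2$ and $S_2'$ are homotopic in $M\setminus S_1$, choose bars for which they are based homotopic. Their spins then differ by an element of $N_{S_1}$, and part 1 finishes the proof. ∎

## 4. Proof of Theorem B

We compute a commutator of spins. The resulting relation is a form of Kosanović and Teichner's formula for the Dax invariant of a Whitehead product [KT].

Let $X=M_U=M\#(S^1\times S^3)$. By hypothesis, the punctured $M$ contains transverse immersed spheres $a,b$ meeting in an odd number of points. Choose disjoint subarcs $I_1,I_2$ of $c$, away from the base point. Let $A$ spin $I_1$ about $a$, and let $B$ spin $I_2$ about $b$, along generic whiskers. After a small perturbation these are loops of unframed embeddings.

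Perform the two spins with independent time parameters. This gives a square of maps $S^1\to X$ with boundary $[A,B]$. Its double points correspond exactly to the points of $a\cap b$. They all have the same group element $t^k$, because the punctured $M$ is simply connected. Thus $[A,B]=\mathfrak r(nt^k)$ with $n$ odd, and (3) gives
$$\Phi_U([A,B])=\Phi_U(\mathfrak r(t^k)).\tag{5}$$

Now change the whisker of $a$ by a power of $t$. This lets $k$ take any integer value. By (1), it replaces $A$ by $A\kappa$ for some $\kappa\in N_U$.

The element $\kappa$ is a product of graspers. Each is supported near an arc, which we can choose disjoint from the 2-dimensional trace of $B$. So $\kappa$ commutes with $B$, and $[A\kappa,B]=[A,B]$.

The right side of (5) is therefore independent of $k$. Comparing $k=0$ with $k=1$ gives $\theta_M=1$. ∎

## 5. Knots in the 4-sphere

Let $S\subset S^4$, $X=S^4_S$ and $\pi=\pi_1X$. By Theorem A, $\Phi_S$ induces a homomorphism
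$$\bar\Phi_S:\pi_1\mathrm{Map}(S^1,X)\to\mathrm{Mod}(S^4)/\{1,\theta\}.$$
Since $H_2(X)=0$, the Hopf sequence $H_3(X)\to H_3(\pi)\to\pi_2(X)_\pi\to H_2(X)$ identifies $C(S)$ with the coinvariants $\pi_2(X)_\pi$.

**Lemma 5.** *On spins, $\bar\Phi_S$ factors through $\pi_2(X)_\pi=C(S)$.*

*Proof.* Represent an element of $\pi_2X$ by a possibly singular sphere $\sigma$ in $S^4\setminus S$ with a whisker $\gamma$. Write $\psi(S,\sigma,\gamma)$ for the value of $\bar\Phi_S$ on its spin. We must show that this is independent of $\gamma$.

It suffices to pass $\gamma$ once through $S$. As in Lemma 4, the new value is $\psi(S\#m,\sigma,\gamma)$, where $m$ is a meridian sphere of $\gamma$.

Let $P\cong Q\times I$ be a regular neighbourhood of $S$, $m$ and the tubing arc. The inner boundary spheres of $Q$ are parallel to $S$ and $m$, and the outer one is parallel to $S\#m$. Arrange that $\gamma\cap P$ runs in $Q\times\{1/2\}$ from $S$ to the outer sphere. Attach a 3-handle to $S^4\setminus\operatorname{int}P$ along the outer sphere, and call the result $E$.

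The manifold $E$ embeds in $S^4_{S\#m}$ so that the core circle meets it in the cocore of the handle. For $L=S\sqcup m$, it also embeds in $S^4_L$ so that the two core circles meet it in parallel copies of the cocore. For the second embedding, the handle is a slab of $Q\times I$ with its two holes filled by the surgeries.

Spin the thickened cocore about $\sigma$ along $\gamma$. Isotopy extension gives a diffeomorphism of $S^4\setminus\operatorname{int}P$, which we extend by the identity. By the first embedding it represents $\psi(S\#m,\sigma,\gamma)$. By the second it is $\Phi_L$ of a loop in which both circles spin together.

As a loop of maps, this is the product of the two separate spins. As a loop of embeddings, it is therefore their product times some graspers. The factors contribute as follows.

* The spin of the circle dual to $S$ contributes $\psi(S,\sigma,\gamma)$.
* The other spin contributes an element of $\operatorname{im}\Phi_m=\{1,\theta\}$.
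* Each grasper gives a barbell with an unknotted cuff or with parallel cuffs. These are $\equiv1$ by Lemma 3 and (4).

So $\psi(S\#m,\sigma,\gamma)=\psi(S,\sigma,\gamma)$. ∎

*Proof of Theorem C(1).* In a split link, each cuff is null-homotopic in the complement of the other, so Theorem A applies. In a ribbon link, $S_2$ is a tubed sum of unknots in the complement of $S_1$, so Lemmas 1, 3 and 4 apply. If $C(S_1)=0$, use Lemma 5. Finally, a fibred knot with irreducible closed fibre has $\pi_2X=0$, and hence $C(S)=0$. ∎

Let $\mu$ be a meridian circle of $S$, and put $W=S^4\setminus\nu\mu\cong S^2\times D^2$. By general position, every loop of circles in $X$ is homotopic to a loop in $W_S$. Its diffeomorphism is then supported in $W$. The next lemma is a known consequence of Gabai's light bulb theorem.

**Lemma 6.** *Every class in $\mathrm{Mod}(S^2\times D^2)$ has a representative supported in a ball.*

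*Proof.* Let $f$ be a representative and let $F=\{p\}\times D^2$. The discs $F$ and $f(F)$ are homotopic rel boundary, since adding $n[S^2]$ changes the relative Euler number by $2n$. Homotopic discs in a simply connected 4-manifold with a common dual sphere in the boundary are isotopic [Ga]. So we may assume that $f$ fixes $F$, and then a neighbourhood of $F$, because $\pi_2SO(2)=0$. The complement of that neighbourhood is a ball. ∎

*Proof of Theorem D(1).* Represent $f$ by a loop in $W_S$, and embed $W$ in its double $S^2\times S^2$. By Lemma 6, the resulting diffeomorphism of $S^2\times S^2$ is the stabilisation of $f$.

The manifold $(S^2\times S^2)_S$ is $X$ surgered along $\mu$, which is a homotopy 4-sphere. By (1), the loop is null-homotopic there. Theorems A and B show that the diffeomorphism is trivial. ∎

*Proof of Theorem C(2).* By Theorem A it suffices to show that $\bar\Phi_S=0$. By (1) and Lemma 5, we must check this on $C(S)$ and on a set of loops whose images generate $Z(t)$. Rotation of $c$ maps to $t$ and has trivial image under $\Phi_S$.

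*Cappell–Shaneson knots.* Here $X$ is a $T^3$-bundle over $S^1$ whose monodromy $A$ has $\det(A-I)=\pm1$. So $\pi_2X=0$ and $Z(t)=\langle t\rangle$.

*The $k$-twist spin of a prime knot $K$.* For $|k|=1$ this is the unknot [Z]. Otherwise we claim that $C(S)=0$, and that $Z(t)$ is generated by $t$ and the longitude of $K$.

If $k=0$, then $\pi$ is the group of $K$, so $H_3(\pi)=0$. A non-peripheral element commuting with the meridian would give an essential meridional annulus, by the annulus theorem. This contradicts primeness.

If $|k|\geq2$, then $X$ fibres over $S^1$ with fibre the $|k|$-fold branched cover of $K$ [Z]. This cover is irreducible by the equivariant sphere theorem and the Smith conjecture, so $\pi_2X=0$.

The element $t^k$ is central, and $\pi/\langle t^k\rangle$ is the orbifold group acting on the universal cover of the fibre. That cover is contractible or is $S^3$. Smith theory, applied to a power of $t$ of prime order, shows that the fixed set of $t$ is a single component of the preimage of $K$. An element commuting with $t$ preserves this component, and hence is peripheral. This proves the claim.

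Twist spinning takes place in $S^4=(D^3\times S^1)\cup(S^2\times D^2)$. The unknotted sphere $R=S^2\times\{0\}$ forms a twin with $S$. The fundamental group of the torus $T$ in Lemma 2 maps onto the subgroup generated by $t$ and the longitude. By the proof of that lemma, the loops obtained by rotating $T$ give elements of $\operatorname{im}\Phi_R=\{1,\theta\}$. Hence $\bar\Phi_S=0$.

*Connected sums.* Suppose $S=S_1\#S_2$ and $\bar\Phi_{S_i}=0$ for $i=1,2$. Write $\pi=G_1*_{\langle t\rangle}G_2$, where $G_i$ is the group of $S_i$.

Let $W\supset S_1$ be as above. Re-embedding $W$ as $\nu S_2$ carries $S_1$ to $S$. This embeds $W_{S_1}$ in $X$ and induces the inclusion $G_1\subset\pi$. By Lemma 6, a loop in $W_{S_1}$ has the same image under $\Phi_S$ and $\Phi_{S_1}$. So $\bar\Phi_S$ kills all such loops. These account for the centraliser $Z_{G_1}(t)$ and, by naturality of the Hopf sequence, for the image of $H_3(G_1)$ in $C(S)$. The same holds for $G_2$.

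By Mayer–Vietoris, $H_3(\pi)=H_3(G_1)\oplus H_3(G_2)$. Also, the two centralisers generate $Z(t)$. Indeed, if a reduced word $g_1\cdots g_n$ commutes with $t$, then $g_ntg_n^{-1}\in\langle t\rangle$. Abelianising gives $g_ntg_n^{-1}=t$, and we induct on $n$. Thus $\bar\Phi_S=0$.

The twist spin of a composite knot is the connected sum of the twist spins of its summands, so all cases are covered. ∎

## 6. Proof of Theorem D(2)

For the unknot, [KPT] use positive scalar curvature on $S^1\times S^3$. In general $X=S^4_S$ has no such metric. We instead perturb the Seiberg–Witten equations on $X$ to have no nonzero solution, and show that this persists after surgery along a thin tube.

The necks are those of Gromov and Lawson [GL]. The treatment of harmonic spinors is in the spirit of [ADH], and the role of the holonomy along $c$ is suggested by the surgery formula of [KLS].

### 6.1. A vanishing criterion

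On a closed Riemannian spin 4-manifold, write $D_a=D+ia\cdot$ for a real 1-form $a$. Let $q$ be the usual quadratic map from positive spinors to self-dual forms. It is $S^1$-invariant and satisfies $q(j\phi)=-q(\phi)$. Consider the equations
$$d^*a=0,\qquad d^+a=q(\phi)+\eta,\qquad D_a\phi=0.\tag{6}$$
Put $\Delta=d^*d$. With $q$ suitably normalised, the last two equations and the Weitzenböck formula give
$$\Delta|\phi|^2+\tfrac12\mathrm{scal}\,|\phi|^2+|\phi|^4\leq\kappa|\eta||\phi|^2\tag{7}$$
for a universal constant $\kappa$.

By definition [LM; KPT, §2], $\mathfrak{LM}(f)$ is the reduced $\mathrm{Pin}(2)$-equivariant families Bauer–Furuta invariant of the mapping torus of $f$, with either fibrewise spin structure. It is the reduced stable class of the family of maps defining (6) with $\eta=0$. On Sobolev completions, these maps are compact perturbations of $l=(d^*,d^+,D)$. The class can be computed on any ball containing the zeros, and is unchanged by equivariant compact homotopies with bounded zero set.

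Call a perturbation $\eta=\eta(\phi)$ *admissible* if it is a combination of finitely many smooth families of self-dual forms, with coefficients that are continuous, bounded, $S^1$-invariant, odd under $j$, and $O(\|\phi\|^2)$.

**Lemma 7.** *Suppose that, for some fibrewise metric and admissible $\eta$, the operator $D$ is invertible and (6) has only the zero solution on every fibre. Then $\mathfrak{LM}(f)=0$.*

*Proof.* By (7) and elliptic estimates, the zeros stay bounded along the homotopy $s\eta$, $0\leq s\leq1$. Let $F$ be the map at $s=1$. The maps $x\mapsto s^{-1}F(sx)$ vanish only at $0$ and tend to $l$ as $s\to0$.

So the invariant is that of the fibrewise isomorphism $l$. In its definition the real summands are identified using $(d^*,d^+)$, and the quaternionic trivialisation is unique up to homotopy. Thus $l$ represents the constant identity family, whose reduced class is zero. ∎

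### 6.2. An equation on $X$

Give $X$ the spin structure that agrees with that of $S^4$ away from $c$. Generic metrics on a closed connected spin manifold have the smallest space of harmonic spinors allowed by the index theorem [ADH]. Since $H_2(X)=0$, we can fix a metric $g$ for which $D$ is invertible.

Let $G$ be the Hodge-theoretic right inverse of $d^+$. It is bounded from $L^p$ to $W^{1,p}$ for $1<p<\infty$.

**Lemma 8.** *There is a bounded smooth odd map $b$, from $L^2$ self-dual forms to a finite-dimensional space of smooth 1-forms, such that the system*
$$D_\alpha\phi=0,\qquad\alpha=Gq(\phi)+b(q(\phi))\tag{8}$$
*on $X$ has only the solution $\phi=0$.*

*Proof.* Take $b(\omega)=\sum_i\tau_i\arctan\langle\omega,e_i\rangle_{L^2}\,b_i$, with finitely many terms to be chosen. For bounded $\tau$, the solutions form a compact set by (7) and elliptic estimates. The zero solution is uniformly isolated, since $D$ is invertible.

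At a nonzero solution for $\tau=0$, the linearisation has index zero and its cokernel is represented by smooth spinors. A spinor orthogonal to $ib'\cdot\phi$ for every 1-form $b'$ vanishes wherever $\phi\neq0$. That set is dense by unique continuation. So finitely many forms $b_i$, with $e_i=q(\phi)$, make the linearisation in $(\phi,\tau)$ surjective.

By compactness, one finite collection works at all nonzero solutions with $\tau$ small. By Sard's theorem, for generic small $\tau$ the nonzero solutions form a 0-manifold. The circle acts freely on it, so it is empty. ∎

### 6.3. The surgered metrics

Let $c_v$, $v\in S^1$, be a loop of framed circles representing $f$, and let $Y_v$ be $X$ surgered along $c_v$. The $Y_v$ form the mapping torus of $f^{\pm1}$. The spin structure of $X$ extends over the family of copies of $D^2\times S^2$, because it extends over one of them.

We may assume that $c_v$ has constant speed, length $\ell_v$, and an orthonormal framing. Use normal coordinates $(y,x)\in(\mathbb R/\ell_v\mathbb Z)\times\mathbb R^3$, with $r=|x|\leq r_0$. In these coordinates $g=g_0+O(r)$, where $g_0$ is flat. Below, $\delta$ is small and the constants $C$ are independent of $v$ and $\delta$.

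Fix a cutoff $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $r\geq\delta$ use the metric $g_0+\chi(r/\delta)(g-g_0)$. It equals $g$ for $r\geq2\delta$, differs from $g_0$ by $O(r)$, and has bounded first derivatives. On $\delta\leq r\leq2\delta$ it has $\mathrm{scal}\geq-C_0/\delta$ for some $C_0>0$.

Put $K=C_0+1$. Since $\Delta r=-2/r+O(1)$, we can shrink $r_0$ so that $\Delta r\leq-1/r$ and $Kr_0\leq1/2$.

Replace $\{r<\delta\}$ by $\Sigma\times S^2$, with the metric $g_\Sigma+\rho^2g_{S^2}$. The disc $\Sigma$ consists of a *neck* and a *cap*. The neck is a flat cylinder with coordinates $(y,u)$, on which $\rho=\rho(u)$. The cap is a fixed disc with a product collar, scaled to have boundary length $\ell_v$, on which $\rho$ is constant.

To define $\rho$, take a smooth nonincreasing function $m$ equal to $\delta^3$ on $(0,\delta/2]$ and to $0$ near $\delta$, with $|m'|\leq4\delta^2$. Start from $\rho=u=r$ near $\delta$ and solve
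$$\rho'^2=1-m(\rho)/\rho$$
inwards. After length $O(\delta)$ the solution reaches $\rho=\delta^3$, with $\rho'=0$. Along it $\rho''\geq0$ and
$$\mathrm{scal}=\frac{2(1-\rho'^2)}{\rho^2}-\frac{4\rho''}{\rho}=\frac{2m'(\rho)}{\rho^2}\geq-32.$$
Continue $\rho$ by a constant and smooth the jump in $\rho''$. Scalar curvature is affine in $\rho''$, so we can keep $\rho''\geq0$ and $\mathrm{scal}\geq-33$.

Extend $\rho$ over $Y_v$ as a fixed smooth nondecreasing function of $r$, equal to $r$ for $r\leq r_0/2$, constant outside the tube, and at most $r_0$. Set $w=1-K\rho\in[1/2,1]$. We claim that
$$V:=\frac{\Delta w}{w}+\frac{\mathrm{scal}}2\ \geq\ \frac1{8\max(\rho,\delta)}-C.\tag{9}$$

* For $r\geq r_0/2$, the function $V$ is uniformly bounded.
* For $2\delta\leq r\leq r_0/2$, we have $V\geq K/r-C$.
* For $\delta\leq r\leq2\delta$, we have $V\geq(K-C_0)/(2\delta)$.
* On the neck, $\Delta w=K(\rho''+2\rho'^2/\rho)\geq0$. If $\rho''\geq1/(8\rho)$ or $\rho'^2\geq1/2$, then $\Delta w\geq1/(8\delta)$. Otherwise $\mathrm{scal}\geq1/(2\delta^2)$.
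* On the cap, $w$ is constant and $\mathrm{scal}\geq2/\delta^2-C$.

This proves (9).

### 6.4. The perturbation

Let $\chi_\delta=\chi(r/2\delta)$, extended by $1$ outside the tube and by $0$ on $\Sigma\times S^2$. Orient $\Sigma$ so that its boundary is oriented like $c_v$. Let $\Omega$ be the pullback to $\Sigma\times S^2$ of a fixed 2-form of integral one, supported inside the cap.

For a spinor $\phi$ on $Y_v$, define forms on $X$ by
$$\omega=\chi_\delta\,q(\phi),\qquad\alpha=G\omega+b(\omega).$$
On $Y_v$ put
$$\eta(\phi)=\chi_\delta\,d^+b(\omega)+\zeta\Big(\oint_{c_v}\alpha\Big)\,\Omega^+,$$
where $\zeta:\mathbb R\to\mathbb R$ is a bounded smooth odd function, chosen below. This perturbation is admissible.

Let $(a,\phi)$ solve (6) with $\phi\neq0$. At a maximum of $|\phi|^2/w$ we have $\Delta|\phi|^2\geq|\phi|^2\Delta w/w$, so (7) gives
$$V+|\phi|^2\leq\kappa|\eta|.$$
For $\delta$ small, depending on $\zeta$, inequality (9) shows that this maximum is not on the cap. Off the cap, $|\eta|$ is bounded independently of $\zeta$. Hence there are constants $C$ and $r_1>0$, independent of $\zeta$, such that
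$$\sup|\phi|\leq C,\qquad|\phi|^2\geq\tfrac12\sup|\phi|^2\ \text{ at some point with }\rho\geq r_1.\tag{10}$$
The second statement also holds for a nonzero harmonic spinor, since then $V\leq0$ at the maximum.

By (10), $\alpha$ is bounded in $W^{1,8}\subset C^{0,1/2}$, independently of $\zeta$. Now fix $\zeta$ to be the identity on an interval large enough that $\zeta(\oint\alpha)=\oint\alpha$ for all solutions with $\delta$ small.

### 6.5. The period of a solution

For $\delta\leq r\leq r_0$, let $\mathrm{per}_r(a)$ be the average over $z\in S^2$ of the integral of $a$ around the circle $x=rz$.

**Lemma 9.** *Solutions of (6) satisfy $|\mathrm{per}_r(a-\alpha)|\leq Cr^{1/2}+o(1)$, uniformly as $\delta\to0$.*

*Proof.* On $\Sigma\times S^2$, take an oriented orthonormal frame with $e_1,e_2$ tangent to $\Sigma$. The form $da$ integrates to zero on each sphere fibre, so $da(e_3,e_4)$ has fibre average zero. By Stokes' theorem,
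$$\mathrm{per}_\delta(a)=\int_\Sigma\operatorname{avg}_{S^2}\langle d^+a,e^{12}+e^{34}\rangle=\oint_{c_v}\alpha+O\Big(\int_\Sigma h\Big),$$
where $h=\operatorname{avg}_{S^2}|\phi|^2$.

The function $h$ is uniformly bounded, and the neck has area $O(\delta)$. On the cap, averaging (7) gives $\Delta h+h/(2\delta^2)\leq0$ for small $\delta$. Integrating against nonnegative test functions shows that $h\to0$ in $L^1$ on compact subsets of the open cap. Therefore $\int_\Sigma h\to0$.

Apply the same Stokes formula between radii $\delta$ and $r$, using the flat metric $g_0$. At radius $s$, the $g_0$-self-dual part of $da$ is at most $C+Cs|da|$. Also $\|da\|_{L^2}^2=2\|d^+a\|_{L^2}^2\leq C$. By Cauchy–Schwarz,
$$|\mathrm{per}_r(a)-\mathrm{per}_\delta(a)|\leq Cr+C\int_{\delta\leq s\leq r}\frac{|da|}{s}\,d\mathrm{vol}\leq Cr^{1/2}.$$
Finally, the Hölder bound on $\alpha$ gives $|\mathrm{per}_r(\alpha)-\oint_{c_v}\alpha|\leq Cr^{1/2}$. ∎

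### 6.6. Passing to the limit

We verify the hypotheses of Lemma 7 for small $\delta$. A solution with $\phi=0$ has $\eta=0$, and hence $a=0$. Suppose there are solutions $(a_n,\phi_n)$ with $\phi_n\neq0$ and $\delta_n\to0$. Passing to a subsequence, assume that $v_n\to v$ and that $\alpha_n\to\alpha$ uniformly on $X$.

Where $\chi_{\delta_n}=1$ we have $d^+(a_n-\alpha_n)=0$. So the forms $d(a_n-\alpha_n)$ are closed and anti-self-dual there, and they are bounded in $L^2$. A subsequence converges smoothly on compact subsets of $X\setminus c_v$ to a closed anti-self-dual $L^2$ form $F$.

The circle $c_v$ has codimension three, so $\|d\chi_\delta\|_{L^2}\to0$. It follows that $F$ is weakly closed on all of $X$. Thus $F$ is harmonic, and $F=0$ because $H^2(X;\mathbb R)=0$.

Consequently $\mathrm{per}_r(a_n-\alpha_n)$ is asymptotically independent of $r$. By Lemma 9 it tends to zero. A parallel copy of $c_v$ generates $H_1(X\setminus c_v)$. Hodge theory on a compact exhaustion, followed by a diagonal argument, now shows that after gauge transformations $a_n\to\alpha$ locally uniformly on $X\setminus c_v$. These gauge transformations do not change $\omega_n$ or $\alpha_n$.

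Put $\psi_n=\phi_n/\sup|\phi_n|$. By interior elliptic estimates, a subsequence converges locally uniformly to a bounded spinor $\psi$ with $D_\alpha\psi=0$ on $X\setminus c_v$. By (10), $\psi\neq0$. The same cutoffs show that $D_\alpha\psi=0$ holds weakly on $X$.

We may assume that $\sup|\phi_n|\to\lambda\geq0$. Dominated convergence gives $\omega_n\to q(\lambda\psi)$ in every $L^p$ with $p<\infty$. Hence
$$\alpha=Gq(\lambda\psi)+b(q(\lambda\psi)),$$
and $\alpha$ and $\psi$ are smooth by elliptic regularity. If $\lambda>0$, then $\lambda\psi$ is a nonzero solution of (8), contradicting Lemma 8. If $\lambda=0$, then $\alpha=0$ and $\psi$ is a nonzero harmonic spinor on $X$, contradicting the choice of $g$.

The same limiting argument with $a_n=0$ shows that, for small $\delta$, no $Y_v$ has a nonzero positive harmonic spinor. The index of $D$ is zero, so $D$ is invertible on every fibre. Lemma 7 gives $\mathfrak{LM}(f)=0$.

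Every barbell diffeomorphism and every twin twist lies in some $\operatorname{im}\Phi_S$, by Section 2. The subgroup they generate is therefore contained in $\ker\mathfrak{LM}$, which has index two by [KPT]. This completes the proof of Theorem D. ∎
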